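\documentclass[10pt]{article}

\usepackage[margin=1.45in]{geometry}
\usepackage{amsmath,amsthm,amssymb,float,titlesec}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{note}[example]{Note}
\newtheorem{question}[example]{Question}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{corollary}[example]{Corollary}

\titleformat{\section}
  {\normalfont\fontsize{14}{15}\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}
  {\normalfont\fontsize{11}{15}\bfseries}{\thesubsection}{1em}{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\FPdim}{\mathrm{FPdim}}

\title{\Large The Galois orbit of the unit and braided fusion categories \\ whose dimension has prime norm}
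\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Schopieray's theorem that, apart from three Fibonacci examples, a spherical braided fusion category is pointed if the norm of its global dimension is prime.  The problem reduces at once to a modular tensor category of prime dimension $p$, where we count the Galois conjugates of the unit object.  If there are $n$ of them, unitarity of the $S$-matrix gives $n^2\leq p$, while the twists give $n=1$ or $p\leq 2n+1$.  Thus $n=1$, which is the pointed case, or $(n,p)=(2,5)$, which accounts for the exceptions.  No bounds on traces of algebraic integers from the literature are needed.
\end{abstract}

\section{Introduction}

A fusion category of prime Frobenius-Perron dimension is pointed \cite[Corollary 8.30]{ENO}, but the same is not true of global dimension.  The Fibonacci category $\Fib$ and its Galois conjugate $\Fib^\sigma$ have global dimensions $(5\pm\sqrt5)/2$, so their product has global dimension $5$.  Answering a question of Yu \cite{Yu}, Schopieray proved that these three are the only non-pointed spherical braided fusion categories for which the norm of the global dimension is prime \cite[Theorem 5.12]{Sch}.  Our aim is a short proof of the whole of this statement, which is Theorem \ref{main} below.

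\par The proof follows a single integer: the size $n$ of the Galois orbit of the unit object in a modular tensor category.  When the global dimension $D$ is a rational integer, the block of the $S$-matrix indexed by this orbit has rank one and entries $\pm1$.  It can fit inside $\sqrt D$ times a unitary matrix only if $n^2\leq D$ (Lemma \ref{upper}).  When $D=p$ is prime, a nontrivial orbit must also be large, with $p\leq2n+1$ (Lemma \ref{lower}).  These inequalities leave only $n=1$ and $(n,p)=(2,5)$, and we identify both cases by hand in Section \ref{prime}.  Irrational global dimensions need no separate analysis, because a category is a fusion subcategory of the product of its Galois conjugates, and the dimension of that product is the norm.

\par Two earlier proofs should be compared with this one.  The original \cite{Sch} treats irrational dimensions through the theory of formal codegrees and $d$-numbers.  It then uses the trace bounds of Siegel and Cassels, and Ostrik's classification in dimension $5$ \cite[Example 5.1.2]{Ost19}.  Recently Meng, Schopieray, and Yu \cite{MSY} classified all fusion categories of prime global dimension, with no braiding or spherical structure.  Their proof passes to a Drinfeld center, and combines Ostrik's description of the induced unit with estimates for Gaussian periods and the same classification in dimension $5$.  We use none of these tools for Theorem \ref{main}, but we do not recover the unbraided result.  Several of our steps have precedents.  The product of conjugates is used for norm finiteness in \cite[Section 3]{Sch}, and the reduction to the modular case is Yu's \cite[Section 4.1]{Yu}.  Counting $(p-1)/2$ conjugate twists appears in \cite[Proposition 5.11]{Sch}.  The Galois action on Gauss sums is described in \cite[Theorem 4.1]{NSW}, and averaging Gauss sums to bound the total dimension of the objects of trivial twist is done for a Drinfeld center in \cite[Section 5]{MSY}.  What replaces the trace estimates is Lemma \ref{upper}, which we have not found in the literature.

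\begin{figure}[H]
\centering
\begin{equation*}
\begin{array}{|c|c|c|c|}
\hline \text{Notation} & \text{Meaning} & \text{Notation} & \text{Meaning} \\\hline\hline
\Ob(\C) & \text{simple objects of }\C & N(\alpha) & \text{product of the conjugates of }\alpha \\\hline
d_X & \dim(X) & \theta_X & \text{twist of }X \\\hline
D & \dim(\C)=\sum_X d_X^2 & \tau & \sum_X d_X^2\theta_X \\\hline
\Omega & \text{Galois orbit of }\one & \phi & (1+\sqrt5)/2 \\\hline
\end{array}
\end{equation*}
\caption{Notation}
\end{figure}


\section{Preliminaries}

We work over $\mathbb{C}$ and refer to \cite{EGNO} for definitions.  This section lists the published results on which Theorem \ref{main} depends.

\subsection{Fusion categories}\label{fusion}

In a spherical fusion category the dimensions $d_X=d_{X^\ast}$ of simple objects are nonzero real algebraic integers \cite[Theorem 2.3, Corollary 2.10]{ENO}.  They determine the spherical structure, since on a simple object this structure is a scalar fixed by its trace.  If $\C$ is a fusion category and $\mathcal{D}\subseteq\C$ is a fusion subcategory, then $\dim(\C)/\dim(\mathcal{D})$ is an algebraic integer \cite[Theorem 3.1]{Yu}.  By a theorem of Deligne, a symmetric fusion category is tensor equivalent to $\mathrm{Rep}(\Gamma)$ for a finite group $\Gamma$, so its global dimension is $|\Gamma|$ \cite[Section 9.9]{EGNO}.  A spherical braided fusion category is modular exactly when its symmetric center $\C'$ is trivial \cite[Section 8.20]{EGNO}.

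\par Applying a field automorphism $\rho$ of $\mathbb{C}$ to all structure constants of $\C$ produces a fusion category $\C^\rho$ of global dimension $\rho(\dim(\C))$, which is spherical and braided if $\C$ is.  Choose $\rho_1=\mathrm{id},\rho_2,\ldots,\rho_m$ so that the $\rho_j(\dim(\C))$ are the distinct conjugates of $\dim(\C)$, and put
\begin{equation}\label{bar}
\overline{\C}:=\C^{\rho_1}\boxtimes\cdots\boxtimes\C^{\rho_m}.
\end{equation}
Then $\dim(\overline{\C})=N(\dim(\C))$, and $\C$ is a fusion subcategory of $\overline{\C}$.

\begin{example}\label{fib}
A fusion category of rank $2$ is either pointed or one of two categories with the fusion rule $X\otimes X\cong\one\oplus X$ \cite{Ost03}.  Each of the latter has a unique spherical structure.  They are $\Fib$, where $d_X=\phi$, and $\Fib^\sigma$, where $d_X=-\phi^{-1}$.  The square of the simple object of dimension $-1$ in $\Fib\boxtimes\Fib^\sigma$ contains every simple object.  So the fusion subcategories of this product are $\mathrm{Vec}$, its two factors, and itself.
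\end{example}

\subsection{Modular data}

Let $\C$ be a modular tensor category of global dimension $D$.  Its $S$-matrix is symmetric, $S_{\one,X}=d_X$, and $S/\sqrt D$ is unitary.  The characters of the Grothendieck ring are the pairwise distinct maps $\chi_Y(X):=S_{X,Y}/d_Y$ for $Y\in\Ob(\C)$ \cite[Section 2.2]{BNRW}.  Their values are algebraic integers, hence so are the $S_{X,Y}$.  Unitarity gives
\begin{equation}\label{codegree}
\sum_{X\in\Ob(\C)}|\chi_Y(X)|^2=\frac{D}{d_Y^2},
\end{equation}
and in particular $d_Y^2$ divides $D$.  The twists $\theta_X$ and the number $\tau/\sqrt D$ are roots of unity \cite[Corollary 8.18.2]{EGNO}.  The order of each twist divides $D^{5/2}$ \cite[Theorem 5.1]{Eti}, so it is a power of $p$ when $D=p$ is prime.  We fix a root of unity $\gamma$ with $\tau=\gamma^3\sqrt D$.

\subsection{Galois action}

The numbers $S_{X,Y}$, $\theta_X$, $\gamma$, and $\sqrt D$ lie in a cyclotomic field.  Let $G$ be its Galois group over $\Q$.  This group acts on $\Ob(\C)$ by permutations $\hat\rho$, defined by $\chi_{\hat\rho(Y)}=\rho\circ\chi_Y$.  The Galois symmetry theorem \cite[Theorem II]{DLN} states that
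\begin{equation}\label{twists}
\theta_{\hat\rho(Y)}/\gamma=\rho^2(\theta_Y/\gamma)\qquad\text{for all }\rho\in G,\ Y\in\Ob(\C).
\end{equation}
Suppose that $D\in\Z$.  Since $G$ commutes with complex conjugation, applying $\rho$ to (\ref{codegree}) gives the first of the identities
\begin{equation}\label{squares}
\rho(d_Y^2)=d_{\hat\rho(Y)}^2,\qquad\rho(|S_{X,Y}|^2)=|S_{X,\hat\rho(Y)}|^2,
\end{equation}
and the second follows from $S_{X,Y}=d_Y\chi_Y(X)$.

\par Let $\Omega:=\{\hat\rho(\one):\rho\in G\}$ and $n:=|\Omega|$.  As $\chi_\one(X)=d_X$, the integer $n$ is also the degree over $\Q$ of the field generated by all the $d_X$.


\section{The Galois orbit of the unit}

\begin{lemma}\label{upper}
Let $\C$ be a modular tensor category with $D\in\Z$.  Then $d_W=\pm1$ for all $W\in\Omega$, and $n^2\leq D$.
\end{lemma}

\begin{proof}
The first claim is (\ref{squares}) with $Y=\one$.  If $V,W\in\Omega$ and $W=\hat\rho(\one)$, then
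\begin{equation}
S_{V,W}=d_W\chi_W(V)=d_W\,\rho(d_V)=d_Vd_W.
\end{equation}
Let $v$ be the vector with coordinate $d_W$ at each $W\in\Omega$, and $0$ elsewhere.  Then $v^{T}v=n$ and $v^{T}Sv=n^2$.  Because $S/\sqrt D$ is unitary, $n^2\leq n\sqrt D$.
\end{proof}

\begin{lemma}\label{lower}
Let $\C$ be a modular tensor category with $D=p$ prime.  Then $n=1$ or $p\leq2n+1$.
\end{lemma}

\begin{proof}
By (\ref{twists}), $\theta_{\hat\rho(\one)}=\gamma/\rho^2(\gamma)$.  If $p$ divides the order of $\gamma$, this takes at least $(p-1)/2$ values as $\rho$ varies, one for each nonzero square modulo $p$.  Hence $n\geq(p-1)/2$.

\par Assume instead that the order of $\gamma$ is prime to $p$.  The order of $\theta_{\hat\rho(\one)}$ is then both prime to $p$ and a power of $p$, so every object of $\Omega$ has twist $1$.  Therefore
\begin{equation}
a:=\sum_{\theta_Y=1}d_Y^2\geq n,
\end{equation}
and (\ref{twists}) becomes $\theta_{\hat\rho(X)}=\rho^2(\theta_X)$.  Using (\ref{squares}) and substituting $Y=\hat\rho(X)$,
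\begin{equation}\label{gauss}
\rho(\tau)=\sum_{X\in\Ob(\C)}\rho(d_X^2)\rho(\theta_X)=\sum_{Y\in\Ob(\C)}d_Y^2\,\rho^{-1}(\theta_Y).
\end{equation}
We average (\ref{gauss}) over $\rho\in G$.  Since $p$ is unramified in $\Q(\gamma)$, some element of $G$ fixes $\gamma$ and negates $\sqrt p$.  It negates $\tau=\gamma^3\sqrt p$, so the left-hand side averages to $0$.  On the right, the conjugates of a primitive $p^k$th root of unity average to $1$, $-1/(p-1)$, or $0$, according as $k=0$, $k=1$, or $k\geq2$.  Thus
\begin{equation}
0\geq a-\frac{p-a}{p-1}=\frac{p(a-1)}{p-1},
\end{equation}
and so $n\leq a\leq1$.
\end{proof}


\section{Global dimension of prime norm}\label{prime}

\subsection{Results on modular tensor categories}

\begin{lemma}\label{five}
Let $\C$ be a modular tensor category with $D=5$ and $n=2$.  Then $\C\simeq\Fib\boxtimes\Fib^\sigma$ as a spherical fusion category.
\end{lemma}

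\begin{proof}
Write $\Omega=\{\one,W\}$.  The squared dimensions of the other simple objects add up to $3$, and one of these objects has irrational dimension.  Its squared dimension divides $5$, is at most $3$, and is not $1$, so it is a quadratic irrational.  By (\ref{squares}), its conjugate is the squared dimension of a second object outside $\Omega$.  The only polynomial $x^2-tx+m$ with integers $0<t\leq3$ and $m\geq1$ whose roots are real and irrational is $x^2-3x+1$.  Hence
\begin{equation}
\Ob(\C)=\{\one,W,X,Y\},\qquad d_X^2=\phi^2,\qquad d_Y^2=\phi^{-2}.
\end{equation}
It follows that $X$ and $Y$ are self-dual and form a Galois orbit.

\par Let $U\in\{X,Y\}$.  By (\ref{squares}), $|S_{U,\one}|^2$ and $|S_{U,W}|^2$ are $\phi^2$ and $\phi^{-2}$ in some order.  Unitarity then gives $|S_{U,X}|^2+|S_{U,Y}|^2=2$.  The two summands are conjugate algebraic integers permuted by $G$, so their product is a positive integer, and therefore both equal $1$.  Thus every $|\chi_V(U)|=|S_{U,V}/d_V|$ is $\phi$ or $\phi^{-1}$, and the largest of them is $\FPdim(U)=\phi$.  Write $U\otimes U\cong\one\oplus U'$.  Then $U'$ is simple because $\FPdim(U')=\phi<2$.  Its dimension $d_U^2-1$ is $\phi$ for $U=X$ and $-\phi^{-1}$ for $U=Y$, which forces $U'\cong U$.  By Example \ref{fib}, $X$ and $Y$ generate copies of $\Fib$ and $\Fib^\sigma$.

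\par Finally, $\mathrm{End}(X\otimes Y)\cong\mathrm{Hom}(X\otimes X,Y\otimes Y)$ is one-dimensional, so $X\otimes Y$ is simple.  It has dimension $-1$, so it is $W$.  The braiding makes $\otimes:\Fib\boxtimes\Fib^\sigma\to\C$ a tensor functor.  This functor is bijective on simple objects and preserves their dimensions, so it is an equivalence of spherical fusion categories.
\end{proof}

\begin{proposition}\label{modular}
Let $\C$ be a modular tensor category with $D=p$ prime.  Then $\C$ is pointed, or equivalent to $\Fib\boxtimes\Fib^\sigma$ as a spherical fusion category.
\end{proposition}

\begin{proof}
If $n\geq2$, Lemmas \ref{upper} and \ref{lower} give $n^2\leq p\leq2n+1$.  So $n=2$ and $p=5$, and Lemma \ref{five} applies.  If $n=1$, every $d_X$ is a rational integer whose square divides $p$.  Hence $d_X^2=1$ for all $X$, and $|\Ob(\C)|=p$.  The character $\FPdim$ is one of the $\chi_Y$, so (\ref{codegree}) reads $\sum_X\FPdim(X)^2=p$.  There are $p$ terms, each at least $1$, so $\C$ is pointed.
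\end{proof}

\subsection{Results on spherical braided fusion categories}

\begin{theorem}\label{main}
Let $\C$ be a spherical braided fusion category such that $N(\dim(\C))=p$ is prime.  Then $\C$ is pointed, or it is equivalent as a spherical fusion category to one of $\Fib$, $\Fib^\sigma$, and $\Fib\boxtimes\Fib^\sigma$.
\end{theorem}

\begin{proof}
The category $\overline{\C}$ of (\ref{bar}) is spherical and braided, of global dimension $p$.  By Section \ref{fusion}, its symmetric center is tensor equivalent to $\mathrm{Rep}(\Gamma)$, where $|\Gamma|$ divides $p$.  If $|\Gamma|=p$, then $\overline{\C}\simeq\mathrm{Rep}(\Z/p\Z)$ is pointed.  If $|\Gamma|=1$, then $\overline{\C}$ is modular, and by Proposition \ref{modular} it is pointed or equivalent to $\Fib\boxtimes\Fib^\sigma$.  As $\C$ is a fusion subcategory of $\overline{\C}$, the result follows from Example \ref{fib}.
\end{proof}


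\section{Discussion}

We end with some remarks on the other statements of \cite{Sch}.  None of them was used above.

\par The inclusion $\C\subseteq\overline{\C}$ requires neither a braiding nor a spherical structure.  The main theorem of \cite{MSY} says that any fusion category of prime global dimension is pointed or equivalent to $\Fib\boxtimes\Fib^\sigma$.  Applied to $\overline{\C}$, it therefore yields the conjecture on prime norms that closes \cite{Sch}.  The same inclusion gives norm finiteness \cite[Theorem 3.1]{Sch}.  Indeed, only finitely many fusion categories have a given global dimension \cite[Theorem 5.1.1]{Ost19}, and each has finitely many fusion subcategories.

\par The theorem on square-free norms \cite[Theorem 4.13]{Sch}, which our proof bypasses, also has a short proof that does not need sphericality.  The first half of the argument below follows \cite[Theorem 4.4]{Sch}.

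\begin{proposition}
If a fusion category $\C$ has an irrational formal codegree $f$ of square-free norm, then $\C$ is equivalent to $\Fib$ or $\Fib^\sigma$, and $f=(5\pm\sqrt5)/2$.
\end{proposition}

\begin{proof}
Let $x^m-a_1x^{m-1}+\cdots+(-1)^ma_m$ be the minimal polynomial of $f$.  Formal codegrees are totally positive, so all $a_j\geq1$.  They are $d$-numbers, meaning that $a_m^j$ divides $a_j^m$ \cite[Theorem 1.2, Lemma 2.7]{Ost09}.  As $a_m=N(f)$ is square-free, it divides every $a_j$.  So the reciprocals of the conjugates of $f$ add up to $a_{m-1}/a_m\geq1$.  But $\sum_E\dim(E)/f_E=1$, where $E$ runs over the irreducible representations of the Grothendieck ring and $f_E$ is the formal codegree of $E$ \cite[Proposition 2.10]{Ost15}.  Hence there are exactly $m$ of these, all one-dimensional, one for each conjugate of $f$.  In particular $\C$ has rank $m$, and $a_m>1$ because every conjugate of $f$ exceeds $1$.

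\par The character with codegree $f$ is unique, so it takes values in $\Q(f)$.  The squared determinant of the character table is thus the discriminant of $m$ algebraic integers of $\Q(f)$, and by orthogonality of characters it equals $\pm a_m$.  The minimal polynomial is Eisenstein at any prime $q$ dividing $a_m$, so $q^{m-1}$ divides this discriminant.  Therefore $m=2$, and Example \ref{fib} applies.
\end{proof}

Lemma \ref{upper} holds for every integer dimension and cannot be improved in general.  The modular tensor category of dimension $9$ and rank $6$ built from $\mathfrak{so}_5$ \cite[Example 2.5]{Sch} has $n=3$.

\begin{question}
Which modular tensor categories satisfy $\dim(\C)=n^2$?
\end{question}

\end{document}
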